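# An elementary proof of the classification of solutions of $-\Delta u=f\,u^{-\gamma}$ in a Lipschitz cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Li and Zhang determined when $-\Delta u=f(x)u^{-\gamma}$ has a positive solution vanishing on the boundary of a Lipschitz epigraphical cone, and classified all such solutions. We give a short proof of their full result from textbook linear theory. Two barriers give the solvability threshold. The solutions are then identified as the least supersolutions above the multiples of the positive homogeneous harmonic function. We use no boundary Harnack principle, no a priori growth estimate and no reduction of oscillation.

## 1. Introduction

### The theorem

Let $n\ge2$ and $\gamma>0$. Let $\Sigma\subset\mathbb S^{n-1}$ be a connected Lipschitz domain with $\overline\Sigma\ne\mathbb S^{n-1}$, and put
$$\Omega=\{r\theta:\ r>0,\ \theta\in\Sigma\},\qquad \Omega_R=\Omega\cap B_R .$$
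Every Lipschitz epigraphical cone $\{x_n>g(x')\}$ has this form, with
$$\Sigma=\{(\omega\sin\psi,\cos\psi):\ \omega\in\mathbb S^{n-2},\ 0\le\psi<\operatorname{arccot}g(\omega)\}.$$

Write $\Delta_S$ for the spherical Laplacian. Let $\lambda_\Sigma$ be the first Dirichlet eigenvalue of $-\Delta_S$ on $\Sigma$, and let $E$ be its positive eigenfunction with $\max E=1$. Define $\alpha$, $\phi>0$ and $H$ by
$$\alpha=\frac2{1+\gamma},\qquad \phi(\phi+n-2)=\lambda_\Sigma,\qquad H(r\theta)=r^\phi E(\theta).$$
The function $H$ is positive and harmonic in $\Omega$ and vanishes on $\partial\Omega$.

A *solution* is a function $u\in C^2(\Omega)\cap C(\overline\Omega)$ with
$$-\Delta u=f\,u^{-\gamma}\ \text{ and }\ u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .$$
Nothing is assumed at infinity. A *supersolution* is a positive $U\in C^2(\Omega)$ with $-\Delta U\ge fU^{-\gamma}$. No boundary condition is imposed on a supersolution.

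**Theorem.**

**(A)** *If $\alpha\ge\phi$ and $f\ge\lambda>0$, there is no supersolution, and hence no solution.*

*In (B) and (C), assume that $\alpha<\phi$ and that $f$ is locally Dini continuous in $\Omega$, with $0<f\le\Lambda$.*

**(B)** *For each $K\ge0$, the supersolutions $U\ge KH$ have a least element $\Psi_K$, and $\Psi_K$ is a solution. Moreover,*
$$\Psi_0\le C(\Sigma,\gamma,\Lambda)\,|x|^\alpha, \tag{1}$$
$$\max\{\Psi_0,KH\}\le\Psi_K\le\Psi_0+KH, \tag{2}$$
$$0\le\Psi_K-\Psi_k\le(K-k)H\qquad(0\le k\le K). \tag{3}$$

**(C)** *Every solution $u$ equals $\Psi_K$, where $K=\inf_\Omega u/H$.*

By (1) and (2), $\Psi_K(r\theta)/H(r\theta)\to K$ as $r\to\infty$, so the $\Psi_K$ are distinct. By (C), any family of solutions satisfying (1) and (2) coincides with this one.

### Previous work

For the half-space and $f\equiv1$, the classification is due to Montoro, Muglia and Sciunzi [9, 10]. Gharbi and Ben Boubaker [3] studied existence and uniqueness for nonincreasing nonlinearities in NTA cones, under a Kato class hypothesis.

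For Lipschitz epigraphical cones and $\lambda\le f\le\Lambda$, the nonexistence of solutions, the family satisfying (1)–(3), and the classification are Theorems 1.1–1.3 of Guo, Li and Zhang [6]. To my knowledge, theirs is the only earlier proof.

Their nonexistence and existence proofs rest on the boundary theory of [5]. This comprises well-posedness of the singular problem, boundary Hölder estimates, and growth estimates obtained by iterating the boundary Harnack principle. For the classification, they bound the growth of an arbitrary solution and trap it between two members of the family. They then prove a nonlinear boundary Harnack principle and use it to close the gap.

### What is new

The contribution of this paper is the proof, which uses no result of [5] or [6].

- Nonexistence, including the critical case $\alpha=\phi$, follows from one explicit subsolution (§3).
- Existence follows from one homogeneous supersolution. The estimates (1)–(3) are immediate from the minimality of $\Psi_K$ (§4).
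- Minimality also reduces the classification, in a few lines, to the known fact that a nonnegative harmonic function vanishing on $\partial\Omega$ is a multiple of $H$ (§5). This replaces Sections 4 and 5 of [6].
- We prove that linear fact as well, by an elementary argument (§6).

The statement is also slightly stronger than in [6]. The cone need not be an epigraph, (A) covers supersolutions, and (B) and (C) need no uniform lower bound on $f$.

## 2. Standard tools

We use Schauder's fixed point theorem and the following linear facts; see [4, Chapters 2–4, 8, 11].

**(T1) Maximum principle.** Let $D$ be bounded and open, and let $w\in C^2(D)$. If $\limsup w\le0$ at every point of $\partial D$ and $\Delta w\ge0$ on $\{w>0\}$, then $w\le0$.

**(T2) Dirichlet problem.** The domains $\Omega_R$ and $\Sigma$ satisfy the exterior cone condition. On them, the Poisson equation with bounded right side and continuous boundary data has a solution continuous up to the boundary.

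The Green operator $G_R:L^\infty(\Omega_R)\to C(\overline{\Omega_R})$ is positive and compact. Indeed, $G_RF$ is the Newtonian potential of $F$, whose $C^1$ norm is at most $C\|F\|_\infty$, minus the harmonic function with the same boundary values.

**(T3) Interior regularity.** If $w$ is continuous and its distributional Laplacian is locally bounded, then $w\in C^1$. Local bounds on $w$ and $\Delta w$ give local bounds on $\nabla w$. If $\Delta w$ is locally Dini continuous, then $w\in C^2$.

**(T4) The first eigenfunction.** The eigenvalue $\lambda_\Sigma$ is simple, and $E\in H^1_0(\Sigma)\cap C(\overline\Sigma)$ vanishes on $\partial\Sigma$. If $v\in C^2(\Sigma)\cap C(\overline\Sigma)$ vanishes on $\partial\Sigma$ and $\Delta_Sv$ is bounded, then $v\in H^1_0(\Sigma)$. To see this, test with the compactly supported functions $(\pm v-\varepsilon)_+$ and let $\varepsilon\to0$.

We also use the formula
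$$\Delta\big(r^\beta F(\theta)\big)=r^{\beta-2}\big(\Delta_SF+\beta(\beta+n-2)F\big). \tag{4}$$

## 3. Nonexistence: proof of (A)

Suppose that $u$ is a supersolution, and put $\delta=2-\phi(1+\gamma)\ge0$. Fix any $M>0$. For $R>0$ and $s>0$ with $s\ge\delta$, let
$$v=MH\cdot\big(1-(r/R)^s\big)\quad\text{in }\Omega_R .$$
Then $0<v\le Mr^\phi$ in $\Omega_R$, and $v=0$ on $\partial\Omega_R$. By (4),
$$-\Delta v=Mc_sR^{-s}r^{s-2}H,\qquad c_s=s(s+2\phi+n-2).$$
Therefore
$$v^\gamma(-\Delta v)\le M^{1+\gamma}c_sR^{-s}r^{s-\delta}\le M^{1+\gamma}c_sR^{-\delta}.$$

If $\delta>0$, take $s=\delta$. If $\delta=0$, take $s$ so small that $M^{1+\gamma}c_s\le\lambda$. In both cases, $-\Delta v\le\lambda v^{-\gamma}$ in $\Omega_R$ for all large $R$.

On $\{v>u\}$ we then have $-\Delta v\le\lambda u^{-\gamma}\le-\Delta u$, so $v\le u$ by (T1). Letting $R\to\infty$ gives $u\ge MH$ in $\Omega$. Since $M$ was arbitrary, this is impossible. ∎

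## 4. Existence: proof of (B)

Since $t^{-\gamma}$ is decreasing, if $U$ is a supersolution then so is $U+cH$ for every $c\ge0$.

### Step 1. A homogeneous supersolution

By (T2), there is $\tau\in C^\infty(\Sigma)\cap C(\overline\Sigma)$ with $-\Delta_S\tau=1+\gamma$ in $\Sigma$ and $\tau=0$ on $\partial\Sigma$. It is positive in $\Sigma$. Put $T=\tau^{1/(1+\gamma)}$. As this power is concave,
$$-\Delta_ST\ge\tfrac1{1+\gamma}\,\tau^{-\gamma/(1+\gamma)}(-\Delta_S\tau)=T^{-\gamma}.$$

Let $\mu=\alpha(\alpha+n-2)$. Since $\alpha<\phi$, we have $0<\mu<\lambda_\Sigma$. Outside the compact set $\{\tau\ge1/(2\mu)\}\subset\Sigma$ we have $\mu T\le\frac12T^{-\gamma}$. On that set, $E$ is bounded below by a positive constant. Hence there is $A=A(\Sigma,\gamma)>0$ such that
$$\mu T\le\tfrac12T^{-\gamma}+A(\lambda_\Sigma-\mu)E\quad\text{in }\Sigma .$$
The function $F=T+AE$ therefore satisfies
$$-\Delta_SF-\mu F\ \ge\ T^{-\gamma}-\mu T+A(\lambda_\Sigma-\mu)E\ \ge\ \tfrac12T^{-\gamma}\ \ge\ \tfrac12F^{-\gamma}.$$

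Set
$$W=(2\Lambda)^{1/(1+\gamma)}\,r^\alpha F(\theta).$$
By (4) and the identity $\alpha-2=-\alpha\gamma$, we get $-\Delta W\ge\Lambda W^{-\gamma}$. So $W$ is a supersolution. It vanishes continuously on $\partial\Omega$, and $W\le C(\Sigma,\gamma,\Lambda)|x|^\alpha$.

### Step 2. The least supersolution above $KH$

We regularize the equation as in Crandall, Rabinowitz and Tartar [2]. For $j=1,2,\dots$, consider the map
$$w\longmapsto KH+G_j\big[f\,(w+1/j)^{-\gamma}\big]$$
on the closed convex set $\{w\in C(\overline{\Omega_j}):w\ge0\}$. It maps this set continuously into itself. Its range is relatively compact by (T2), because the bracket lies between $0$ and $\Lambda j^\gamma$. Schauder's theorem gives a fixed point $w_j\ge KH$, so that
$$-\Delta w_j=f\,(w_j+1/j)^{-\gamma}\ \text{ in }\Omega_j,\qquad w_j=KH\ \text{ on }\partial\Omega_j .$$
By (T3), $w_j$ is $C^1$, and then $C^2$, in $\Omega_j$. It is positive there, since $\Delta w_j<0$ excludes an interior minimum.

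Let $U$ be either $w_{j+1}$ or a supersolution with $U\ge KH$. In both cases, on $\Omega_j$,
$$U\ge KH\qquad\text{and}\qquad-\Delta U\ge f\,(U+1/j)^{-\gamma}.$$
Thus $\limsup(w_j-U)\le0$ at $\partial\Omega_j$, and $\Delta(w_j-U)\ge0$ on $\{w_j>U\}$. By (T1), $w_j\le U$. In particular,
$$w_j\le w_{j+1}\le KH+W\quad\text{in }\Omega_j.$$
So $\Psi_K:=\lim_j w_j$ exists and lies below every supersolution $U\ge KH$. It satisfies
$$KH\le\Psi_K\le KH+W. \tag{5}$$

For $j\ge i$ we have $0<w_i\le w_j\le KH+W$ in $\Omega_i$. Hence $w_j$ and $\Delta w_j$ are locally bounded, uniformly in $j$. By (T3), the convergence is locally uniform and $\Psi_K$ is locally Lipschitz. It is positive and satisfies $-\Delta\Psi_K=f\Psi_K^{-\gamma}$ in distributions.

The right side is locally Dini continuous, so $\Psi_K\in C^2(\Omega)$. By (5), $\Psi_K$ vanishes continuously on $\partial\Omega$. Thus $\Psi_K$ is a solution, and it is the least supersolution above $KH$.

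### Step 3. The estimates

Estimate (1) follows from (5) with $K=0$. Let $0\le k\le K$. Since $\Psi_K$ is a supersolution above $kH$, minimality gives $\Psi_k\le\Psi_K$. Since $\Psi_k+(K-k)H$ is a supersolution above $KH$, minimality gives $\Psi_K\le\Psi_k+(K-k)H$. This proves (3). Taking $k=0$ and recalling that $\Psi_K\ge KH$ gives (2). ∎

## 5. Classification: proof of (C)

Let $\mathcal P$ be the set of nonnegative $h\in C(\overline\Omega)$ that are harmonic in $\Omega$ and vanish on $\partial\Omega$. The following is proved in §6.

**Lemma.** $\mathcal P=\{cH:c\ge0\}$.

Let $u$ be a solution and put $K=\inf_\Omega u/H\in[0,\infty)$. Then $u\ge KH$, so $u\ge\Psi_K$ by minimality. The difference $w=u-\Psi_K$ satisfies
$$0\le w\le u-KH,\qquad \Delta w=f\,(\Psi_K^{-\gamma}-u^{-\gamma})\ge0 .$$

So the subharmonic function $w$ lies below the superharmonic function $u-KH$. We insert a harmonic function between them. Let $h_j$ be harmonic in $\Omega_j$ with boundary values $w$. By (T1),
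$$w\le h_j\le u-KH\quad\text{in }\overline{\Omega_j}.$$
In particular $h_{j+1}\ge w=h_j$ on $\partial\Omega_j$, so $h_{j+1}\ge h_j$ in $\Omega_j$. Thus $h_j$ increases to a harmonic function $h$ in $\Omega$ with
$$0\le w\le h\le u-KH .$$

These bounds show that $h\in\mathcal P$, so $h=cH$ by the Lemma. Then $u\ge(K+c)H$, and the definition of $K$ forces $c=0$. Hence $w=0$, that is, $u=\Psi_K$. ∎

## 6. Proof of the Lemma

The Lemma is classical for Lipschitz cones, and Ancona [1] proved it for arbitrary connected cones.

A reader who accepts the linear boundary Harnack principle [7], as [6] does, can deduce it at once. That principle gives $\sup_{\Omega_R}h/H\le C\inf_{\Omega_R}h/H$ for $h\in\mathcal P$, with $C$ independent of $h$ and $R$. Apply it to $h-cH$, where $c=\inf_\Omega h/H$, and let $R\to\infty$.

Here is a direct proof, which shows that the principle is not needed. Write
$$\ell(v)=\int_\Sigma v(\theta)E(\theta)\,d\theta .$$

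**Step 1. For $h\in\mathcal P$, the mean $m(r)=\ell\big(h(r\,\cdot)\big)$ equals $r^\phi\ell(h)$.**

Write $r^2\Delta=L+\Delta_S$, where $L=r^2\partial_r^2+(n-1)r\partial_r$, and let $L^*$ be the formal adjoint of $L$ with respect to $dr$. For $\zeta\in C_c^\infty(0,\infty)$, put $v(\theta)=\int\zeta(r)h(r\theta)\,dr$. Then $v$ vanishes continuously on $\partial\Sigma$, and
$$-\Delta_Sv=\int(L^*\zeta)(r)\,h(r\theta)\,dr$$
is bounded. By (T4), $v\in H^1_0(\Sigma)$. Hence
$$\int(L^*\zeta)\,m\,dr=\ell(-\Delta_Sv)=\int_\Sigma\nabla v\cdot\nabla E\,d\theta=\lambda_\Sigma\,\ell(v)=\lambda_\Sigma\int\zeta\,m\,dr .$$
Thus $Lm=\lambda_\Sigma m$, so $m=ar^\phi+br^{2-n-\phi}$. Since $m$ is bounded near $0$, we have $b=0$.

**Step 2. Fix $t\in(0,1)$ and put $Sh(x)=t^{(n-2)/2}h(tx)$. Then both $S$ and $I-S$ map $\mathcal P$ into $\mathcal P$.**

Only the inequality $Sh\le h$ needs proof. For $\rho>0$, the Kelvin transform
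$$h^*(y)=(\rho/|y|)^{n-2}\,h\big(\rho^2y/|y|^2\big)$$
is nonnegative and harmonic in $\Omega$. It equals $h$ on $\Omega\cap\partial B_\rho$, and $h$ vanishes on the rest of $\partial\Omega_\rho$. By (T1), $h\le h^*$ in $\Omega_\rho$. Given $x\in\Omega$, take $\rho=\sqrt t\,|x|$ and $y=tx$. This gives $h(tx)\le t^{-(n-2)/2}h(x)$, as required.

**Step 3. Every $h\in\mathcal P$ is a multiple of $H$.**

Let $q=t^{\phi+(n-2)/2}\in(0,1)$. By Step 1, $\ell(p(S)h)=p(q)\,\ell(h)$ for every polynomial $p$.

For $N\ge1$, the Bernstein polynomials $b_k(z)=\binom Nk z^k(1-z)^{N-k}$, $0\le k\le N$, satisfy
$$\sum_kb_k(z)=1,\qquad\sum_k\frac kN\,b_k(z)=z,\qquad\sum_k\Big(\frac kN-z\Big)^2b_k(z)=\frac{z(1-z)}N .$$
The first two identities give
$$Sh-qh=\sum_k\Big(\frac kN-q\Big)\,b_k(S)h .$$
Each function $b_k(S)h$ is nonnegative, by Step 2. So Cauchy–Schwarz and the third identity give
$$\ell\big(|Sh-qh|\big)\le\sum_k\Big|\frac kN-q\Big|\,b_k(q)\,\ell(h)\le\sqrt{\frac{q(1-q)}N}\;\ell(h).$$

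Letting $N\to\infty$ yields $Sh=qh$ on $\Sigma$. As $t$ was arbitrary,
$$h(t\theta)=t^\phi h(\theta)\qquad(0<t<1,\ \theta\in\Sigma).$$
By (4), the restriction $h|_\Sigma$ satisfies $-\Delta_Sh=\lambda_\Sigma h$. By (T4), $h|_\Sigma=cE$ for some $c\ge0$. Thus $h=cH$ in $\Omega_1$, and by analyticity in all of $\Omega$. ∎

This completes the proof of the Theorem.

## 7. Remarks

**The half-space.** Here $H=x_n$ and $\phi=1$, so for $\lambda\le f\le\Lambda$ solutions exist exactly when $\gamma>1$. If $f=f(x_n)$, a horizontal translate of a solution $u$ is a solution with the same value of $\inf u/x_n$. By (C) it equals $u$, so $u$ depends only on $x_n$. This is [6, Corollary 1.1].

**Sources of the ideas.** Using a concave power of the solution of a linear problem as a barrier is a standard device for this equation; compare Lazer and McKenna [8]. The insertion of a harmonic function in §5 is the classical construction of the least harmonic majorant, and harmonic replacement is also used in [6]. Step 2 of §6 is the usual moving-spheres comparison, and related reflection inequalities appear in [1]. Step 3 of §6 adapts Bernstein's proof of the Weierstrass theorem, as it is used in the Hausdorff moment problem.
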